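# A sharp bound on the approach to the minimal curvature in modified gravity and its protection by the conformal anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $F(R)$ gravity in which $F'(R)$ diverges at a minimal curvature $R_0$. No symmetry of the spacetime and no smallness of the data are assumed. A monotonicity formula along timelike geodesics bounds the speed at which $R$ can approach $R_0$, with optimal exponents. Classically, $R_0$ can be reached in finite time, but only at a crushing singularity. We show that the conformal anomaly excludes this possibility in flat and closed FRW universes, expanding or contracting, and in open ones under a sign condition on the quantum state. Weaker protection is obtained without isotropy.

## 1. Introduction

The observed acceleration of the universe may be due to terms in the gravitational action that become large at small curvature [1]. The simplest such models have instabilities [2]. They also have an unusual property, noticed by Nojiri and Odintsov [3]: a pole of the Lagrangian at $R=R_0$ acts as a lower limit for the curvature. From asymptotic flat FRW solutions, Ref. [3] concluded that this limit is reached only after infinite time. It also argued, by linearization, that conformal quantum fields make the approach more difficult.

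Later work on this regime has mostly used phase space methods for homogeneous universes [4]. The anomaly has been studied near finite-time singularities by comparing leading powers [5]. Without symmetry, there are focusing and singularity theorems for scalar-tensor and $F(R)$ gravity [6, 7], several based on the Bakry–Émery tensor. These control the expansion of geodesics. We know of no bound on the approach to $R_0$ in a general spacetime.

Here we derive such a bound. For the models

$$F(R)=R-\frac{\alpha}{(R-R_0)^n},\qquad \alpha>0,\quad n>0, \tag{1}$$

with $R_0>0$, it reads

$$R-R_0\ \ge\ c\,e^{-\omega t/(n+1)}\left(1-e^{-\omega(t_*-t)}\right)^{1/(2n+2)},\qquad \omega=\sqrt{R_0/3}. \tag{2}$$

It holds along any timelike geodesic that has no focal point before the proper time $t_*\le\infty$, under a mild energy condition and an upper bound on $R$. Both exponents are attained by solutions of (1). For $R_0=0$ and $t_*=\infty$ the bound becomes $R\ge c/(1+t)^2$. The solutions attaining the second exponent reach $R_0$ in finite time, so the conclusion of [3] fails for general classical solutions. In Section 3 we use the bound to show that the anomaly restores it in FRW universes.

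We borrow two ideas. The weighted Raychaudhuri equation is that of [6]. The use of its quadratic term to control a single Jacobi field goes back to Calabi and was developed by Colding and Naber [8]; a related weighted estimate appears in [9]. The new ingredients are the identity (12), the optimal rates that follow from it, and their use in the anomaly problem.

## 2. Modified gravity and the rate of approach to the minimal curvature

We take the action

$$S=\frac1{\kappa^2}\int d^4x\sqrt{-g}\,F(R)+S_{\rm matter}$$

with signature $(-+++)$, and write $\phi=F'(R)$. The field equations and their trace are

$$\phi R_{\mu\nu}-\tfrac12Fg_{\mu\nu}-\nabla_\mu\nabla_\nu\phi+g_{\mu\nu}\Box\phi=\tfrac{\kappa^2}{2}T_{\mu\nu}, \tag{3}$$

$$3\Box\phi+R\phi-2F=\tfrac{\kappa^2}{2}T. \tag{4}$$

Let $F$ be smooth for $R>R_0\ge0$, with $F''<0$ near $R_0$ and $F'\to+\infty$ as $R\to R_0$. Fix $R_1>R_0$ such that $F'>0$ on $(R_0,R_1]$. For (1), any $R_1$ is allowed.

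For $R<R'$ close to $R_0$, concavity gives $0\le F(R')-F(R)\le(R'-R)F'(R)$. Since $R'$ can be taken arbitrarily close to $R_0$,

$$F/F'\to0\qquad (R\to R_0). \tag{5}$$

Consider a timelike geodesic with unit tangent $u^\mu$ and proper time $0\le t<t_*\le\infty$. Put

$$R_{uu}=R_{\mu\nu}u^\mu u^\nu,\qquad \Pi=T_{\mu\nu}u^\mu u^\nu+\tfrac13T .$$

We call the geodesic *admissible* if:

* it belongs to a vorticity-free geodesic congruence whose expansion $\theta$ is finite for $0\le t<t_*$;
* along it, $R_0<R\le R_1$ and $\Pi\ge-\Pi_0$ for some constant $\Pi_0\ge0$.

The first condition holds for the normals to any spacelike hypersurface up to their first focal point. It also holds for any geodesic without conjugate points, using the congruence that issues from an earlier point on it. For a perfect fluid with $\rho+p\ge0$, every observer has $\Pi\ge p+\frac23\rho$. Dust, radiation and a cosmological constant are therefore allowed.

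Eliminating $\Box\phi$ from (3) by (4) and contracting with $u^\mu u^\nu$ gives

$$\ddot\phi=(R_{uu}+W)\phi,\qquad W=\frac R3-\frac{F}{6\phi}-\frac{\kappa^2\Pi}{2\phi}. \tag{6}$$

The Raychaudhuri equation is $\dot\theta=-\frac13\theta^2-\sigma^2-R_{uu}$, where $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$ is the squared shear. With $y=\dot\phi/\phi$ and $K=\theta+y$, the Ricci term cancels:

$$\dot K=W-\tfrac13\theta^2-y^2-\sigma^2\ \le\ W-\tfrac14K^2. \tag{7}$$

To bound $W$, let $\varepsilon(\Phi)$ be the supremum of the positive part of

$$\frac{R-R_0}{3}-\frac{F}{6F'}+\frac{\kappa^2\Pi_0}{2F'}$$

over those $R\in(R_0,R_1]$ with $F'(R)\ge\Phi$. This function is bounded and nonincreasing, and by (5) it tends to zero as $\Phi\to\infty$. For (1) one has $F/F'=O(R-R_0)$ and $\phi\asymp(R-R_0)^{-n-1}$, so

$$\varepsilon(\Phi)\le A\,\Phi^{-\delta},\qquad \delta=\frac1{n+1}, \tag{8}$$

for some constant $A>0$.

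Set $\omega=\sqrt{R_0/3}$ if $R_0>0$. If $R_0=0$, let $\omega$ be any positive number. Then

$$W\le\omega^2+\varepsilon(\phi)\le\Omega^2,\qquad \Omega^2\equiv\omega^2+\sup\varepsilon .$$

Write $s=t_*-t$ for the remaining time. Comparison of (7) with $\dot K=\Omega^2-K^2/4$ gives

$$-2\Omega-\frac4s\ \le\ -2\Omega\coth\frac{\Omega s}{2}\ \le\ K\ \le\ K_1\equiv\max\{K(0),2\Omega\}. \tag{9}$$

The lower bound holds because a smaller $K$ would diverge before $t_*$.

We now construct the monotone quantity. Define

$$q=e^{-\omega s},\qquad \mu=\frac{1-q}{2\omega},\qquad E=\mu K+1+q,$$

$$M=\ln\phi-\omega t+\tfrac12\ln(1-q)+E, \tag{10}$$

with $q=0$ if $t_*=\infty$. Since $\dot q=\omega q$ and $\dot\mu=-q/2$, Eq. (7) gives

$$\dot M=y-\omega-\frac{\omega q}{2(1-q)}+\omega q+\dot\mu(\theta+y)+\mu\left(W-\tfrac13\theta^2-y^2-\sigma^2\right).$$

Complete the squares in $y$ and $\theta$ around

$$y_*=\frac{1+\dot\mu}{2\mu}=\frac{\omega(2-q)}{2(1-q)},\qquad \theta_*=\frac{3\dot\mu}{2\mu}=-\frac{3\omega q}{2(1-q)}. \tag{11}$$

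This produces the term

$$\mu\left(y_*^2+\tfrac13\theta_*^2\right)=\frac{\omega(1-q+q^2)}{2(1-q)} .$$

Its sum with $-\omega-\frac{\omega q}{2(1-q)}+\omega q$ is $-\mu\omega^2$. We obtain the exact identity

$$\boxed{\ \dot M=-\mu\left[(y-y_*)^2+\tfrac13(\theta-\theta_*)^2+\sigma^2+\omega^2-W\right].\ } \tag{12}$$

Thus $M$ is nonincreasing wherever $W\le\omega^2$, and in general $\dot M\le\mu\,\varepsilon(\phi)$.

Because $\mu\le\min\{1/(2\omega),\,s/2\}$, Eq. (9) implies

$$E_-\equiv-\frac\Omega\omega-1\ \le\ E\ \le\ E_+\equiv\frac{K_1}{2\omega}+2 .$$

Whenever $M\ge E_+$, Eq. (10) gives $\phi\ge e^{\omega t}$, and hence $\dot M\le\varepsilon(e^{\omega t})/(2\omega)$. Therefore

$$M(t)\le\max\{M(0),E_+\}+I(t),\qquad I(t)=\frac1{2\omega}\int_0^t\varepsilon(e^{\omega t'})\,dt' .$$

Here $M(0)\le\ln\phi(0)+E_+$ and $I(t)=o(t)$ at large $t$. When (8) holds, $I$ is bounded. Using $E\ge E_-$ in (10), we arrive at the main bound.

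**Result 1.** *Along every admissible geodesic of every solution of (3),*

$$F'(R)\le\frac{C\,e^{\omega t+I(t)}}{\sqrt{1-e^{-\omega(t_*-t)}}},\qquad C=\max\{1,\phi(0)\}\,e^{E_+-E_-}. \tag{13}$$

*For the models (1) with $R_0>0$, this gives (2) with a constant $c>0$ independent of $t_*$.*

The initial data enter only through upper bounds on $\phi(0)$ and $K(0)$. For given $R_1$ and $\Pi_0$, one constant therefore serves all admissible normals to a compact hypersurface, however inhomogeneous its data are.

Let $V$ be the volume element of the congruence, so that $\dot V=\theta V$. By (9), $V\phi\le V(0)\phi(0)e^{K_1t}$. If $t_*$ is finite and $R\to R_0$ along a sequence of times tending to $t_*$, then $V\to0$ along that sequence. This applies to every vorticity-free congruence that is free of focal points on a final segment of the geodesic. The endpoint is thus a strong singularity in the sense of Tipler [10]. In particular, *an admissible geodesic whose expansion is bounded below needs infinite time to reach $R_0$.*

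For $R_0=0$ and $t_*=\infty$, Eq. (13) says only that $\phi$ grows subexponentially. For (1) we can do better. In this case $W\le A\phi^{-\delta}$. Put

$$\ell=\phi^{\delta/2},\qquad Y=\ell y,\qquad Z=\ell K .$$

From (7), maximizing over $Y$ and using $\delta<1$,

$$\ell\dot Z\le A-\tfrac13Z^2+\left(\tfrac23+\tfrac\delta2\right)YZ-\tfrac43Y^2\le A-\tfrac1{16}Z^2 .$$

Hence $Z\le\max\{Z(0),4\sqrt A\}$. If $Z<-4\sqrt A$ at some time, it remains so. Then $W\le K^2/16$ and $\dot K\le-\frac3{16}K^2$ with $K<0$, so $K$ diverges in finite time, which is excluded. Consequently $|Z|\le Z_1$ for a positive constant $Z_1$.

Let $\lambda=1/(2Z_1)$ and $L=\ell(1+\lambda Z)$, so that $L\ge\ell/2$. Using (7) again,

$$\dot L=\tfrac\delta2Y+\lambda\delta YZ+\lambda\ell^2\dot K\le|Y|+\lambda A-\lambda Y^2\le\lambda A+\frac1{4\lambda}.$$

Thus $\ell$ grows at most linearly, while $R\ge(n\alpha)^\delta\ell^{-2}$.

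**Result 2.** *For the models (1) with $R_0=0$, every admissible geodesic with $t_*=\infty$ obeys $R\ge c/(1+t)^2$ for some $c>0$.*

The accelerating solution of [1], with $a\propto t^{(n+1)(2n+1)/(n+2)}$ at late times, has $R\propto t^{-2}$. No admissible geodesic in any other solution can have a faster decay exponent.

It remains to test the exponents in (2). For a vacuum FRW metric with spatial curvature $k$, Eq. (3) is equivalent to (4) together with

$$X+Hy=\frac16\left(R-\frac F\phi\right),\qquad X\equiv H^2+\frac{k}{a^2},\qquad R=6(\dot H+H^2+X). \tag{14}$$

*The exponent at finite time.* Take $k=0$ and start close to $R_0$, where $R$ is a function of $\phi$. Then

$$\dot H=\frac R6-2H^2,\qquad y=-H+\frac{R-F/\phi}{6H},$$

and (4) follows from these equations when $H\ne0$. If $H(0)$ is sufficiently negative, $\phi$ increases and $H\to-\infty$ at a finite time $t_*$. Meanwhile $R$ and $F/\phi$ stay bounded. Integrating $\frac{d}{dt}H^{-1}=2-R/(6H^2)$ gives

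$$H=-\frac1{2s}+O(s),\qquad y=\frac1{2s}+O(s).$$

Hence

$$a\sim c_1s^{1/2},\qquad \phi\sim c_2s^{-1/2}. \tag{15}$$

Power laws of this kind are familiar from phase space studies [4]. An open set of flat vacuum data therefore reaches $R_0$ in finite time, at exactly the rate allowed by (13).

*The exponent at infinite time.* For (1) with $R_0>0$, let $x=R-R_0$ and

$$h(x)=\frac F\phi=\frac{R|x|^{n+1}-\alpha x}{|x|^{n+1}+n\alpha}.$$

The absolute values extend $h$ as a $C^1$ function through $x=0$. Eliminating $k/a^2$ from (4) and (14), we find

$$\dot x=-\frac{xy}{n+1}\left(1+\frac{|x|^{n+1}}{n\alpha}\right),\qquad \dot H=Hy-H^2+\frac h6,\qquad \dot y=\frac{R-2h}{3}-y^2-3Hy .$$

The quantity $\chi=(R-h)/6-Hy-H^2$ satisfies $\dot\chi=-2H\chi$. Every orbit with $x>0$ and $\chi>0$ thus gives a closed universe with $a^{-2}=\chi$.

The point $(x,H,y)=(0,0,\omega)$ is an equilibrium with $\chi=R_0/6$. Its linearization is triangular, with eigenvalues $-\omega/(n+1)$, $\omega$ and $-2\omega$. The first eigenvector has a nonzero $x$ component, so the stable manifold contains orbits with $x>0$. Along them $y\to\omega$ exponentially, and

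$$\phi\sim c_3e^{\omega t},\qquad R-R_0\sim c_4e^{-\omega t/(n+1)} .$$

These universes tend to the Einstein static one.

**Result 3.** *Neither exponent in (2) can be improved, for any $\alpha,n,R_0>0$.*

The two regimes are joined by a single solution of the limiting theory with Lagrangian $\phi(R-R_0)$, where $W=\omega^2$ in vacuum. It is the closed universe

$$a^2=\frac6{R_0}(1-q),\qquad \phi=\frac{e^{\omega t}}{\sqrt{1-q}} .$$

It has $y=y_*$, $\theta=\theta_*$ and $\sigma=0$, so $M$ is constant. With a fifth coordinate $w$, the metric $ds^2+\phi^2dw^2$ is the interior of the extremal five-dimensional Schwarzschild–de Sitter black hole.

## 3. Conformal anomaly protection of the minimal curvature

We now add conformal quantum fields. In every state, the trace of their stress tensor is [11]

$$T_A=b\left(\mathcal C^2+\tfrac23\Box R\right)+b'G+b''\Box R .$$

Here $\mathcal C^2$ is the square of the Weyl tensor and $G$ is the Gauss–Bonnet invariant. For $N$ scalars, $N_{1/2}$ Dirac fields and $N_1$ vectors,

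$$b=\frac{N+6N_{1/2}+12N_1}{120(4\pi)^2}>0,\qquad b'=-\frac{N+11N_{1/2}+62N_1}{360(4\pi)^2}<0 .$$

The $\Box R$ terms are equivalent to adding $\beta R^2$ to $F$, with $\beta=-\kappa^2(2b+3b'')/36$. From now on $F$ includes this term, and the assumptions of Section 2 refer to the sum. For (1) they hold for every $\beta$, as do (8) and the relation $\phi\asymp(R-R_0)^{-n-1}$, provided $R_1$ is chosen so that $F'>0$. No tuning of $b''$ is needed. The remaining stress tensor is conserved and has trace

$$T_A=b\,\mathcal C^2+b'G. \tag{16}$$

We first ask whether $R_0$ can be attained at a regular point. Let the metric be smooth and globally hyperbolic, with $R>R_0$ on a Cauchy surface $\Sigma$. Suppose that (4) holds wherever $R>R_0$ and that the trace for classical matter is smooth. By (16), the total trace $T$ is then smooth as well.

Suppose $R\le R_0$ at some point $p'$ to the future of $\Sigma$. Minimize a time function over the compact set $\{R\le R_0\}\cap J^-(p')\cap J^+(\Sigma)$. This gives a point $p$ with $R(p)=R_0$ and $R>R_0$ on the rest of $J^-(p)\cap J^+(\Sigma)$.

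In a chart around $p$ with $\partial_0$ timelike, the pair $(\phi,f)=(F'(R),F(R))$ solves the *linear* system

$$3\Box\phi+R\phi-2f=\tfrac{\kappa^2}2T,\qquad \partial_0f=\phi\,\partial_0R .$$

The coefficients are smooth through $p$. The system is symmetric hyperbolic in $(\phi,\partial\phi,f)$, and its domain of dependence lies within the past light cone. Smooth data on a slice just before $p$ therefore give a solution that is smooth up to $p$. By uniqueness, $F'(R)$ stays bounded as $p$ is approached from its past, which is a contradiction.

**Result 4.** *In every quantum state, without symmetry or energy conditions, $R>R_0$ throughout the future of $\Sigma$ in such a smooth spacetime.*

The remaining possibility is to reach $R_0$ at a singularity, as in (15). Suppose that along an admissible geodesic with finite $t_*$ the matter obeys the stronger condition

$$\Pi\ge\eta R_{uu}^2-\Pi_0,\qquad \eta>0. \tag{17}$$

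Then (6) gives

$$\ddot\phi\le\phi R_{uu}-\frac{\kappa^2\eta}2R_{uu}^2+\Omega^2\phi\le\frac{\phi^2}{2\kappa^2\eta}+\Omega^2\phi .$$

This inequality alone would allow $\phi\sim s^{-2}$. However, Result 1 gives $\phi=O(s^{-1/2})$, so $\ddot\phi\le C'/s$ near $t_*$. Integrating twice shows that $\phi$ is bounded. Thus *in any spacetime, condition (17) keeps $R-R_0$ bounded away from zero on an admissible geodesic of finite length.*

The anomaly supplies (17) in FRW universes. There $\mathcal C^2=0$ and $G=24X\ddot a/a$. In a homogeneous and isotropic state, conservation reads $\frac d{dt}(a^4\rho_A)=-a^4HT_A$. It integrates to the standard expression [11]

$$\rho_A=6|b'|X^2+\frac{\varrho}{a^4},$$

where the constant $\varrho$ contains all dependence on the state. For comoving observers, $\ddot a/a=R/6-X$ and $X=R/6+R_{uu}/3$. Therefore

$$\Pi_A=\rho_A+\tfrac13T_A=|b'|\left(\tfrac{14}9R_{uu}^2+\tfrac{10}9RR_{uu}+\tfrac16R^2\right)+\frac\varrho{a^4}.$$

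Completing a square,

$$\Pi_A=|b'|\left(R_{uu}^2+\tfrac59(R_{uu}+R)^2-\tfrac7{18}R^2\right)+\frac\varrho{a^4}. \tag{18}$$

For $\varrho\ge0$ and $R_0<R\le R_1$, this gives (17) with $\eta=|b'|$.

For $k=0$ or $k=1$, a negative $\varrho$ can also be treated on a finite time interval. The function $z=a^2$ satisfies

$$\ddot z=\tfrac13Rz-2k$$

with bounded $R$, so $z$ and $\dot z$ have limits at $t_*$. If $z(t_*)>0$, the last term of (18) is bounded.

If $z(t_*)=0$, then $\dot z(t_*)\ne0$. Otherwise $z$ would vanish identically for $k=0$, and would be negative just before $t_*$ for $k=1$. It follows that $X=(\dot z^2/4+kz)/z^2$ grows as $a^{-4}$, and $R_{uu}^2$ grows as $a^{-8}$. The negative term is then absorbed by taking $\eta=|b'|/2$.

**Result 5.** *Consider an FRW solution with conformal fields in a homogeneous and isotropic state, with $\varrho\ge0$ if $k=-1$. Allow any classical matter with $p+\frac23\rho$ bounded below. On every finite time interval on which $R_0<R\le R_1$, the difference $R-R_0$ is bounded below by a positive constant.*

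The universe may expand or contract, and $|b'|$ may be arbitrarily small. No solution of this class has the classical ending (15). When $\varrho\ge0$, Eq. (18) also shows that comoving geodesics are admissible for all times. The late-time bounds of Section 2 then remain valid with the anomaly included.

Without isotropy, the trace no longer determines $\Pi_A$, but it still restricts the singularity. Consider a Bianchi I or Kantowski–Sachs solution with only conformal matter, in any state, and assume

$$b+b'=\frac{2N+7N_{1/2}-26N_1}{360(4\pi)^2}>0 .$$

Let $r^2$ be the square of the traceless Ricci tensor. In these geometries the Weyl tensor is purely electric and $R_{0i}=0$, so $\mathcal C^2\ge0$ and $r^2\ge0$. Since $G=\mathcal C^2-2r^2+R^2/6$,

$$T_A=Q+\tfrac16b'R^2,\qquad Q\equiv(b+b')\,\mathcal C^2+2|b'|\,r^2\ge0 .$$

Suppose that $R\to R_0$ at a finite time $t_*$, and restrict to a final interval on which $R\le R_1$. The Gauss equation is

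$$R=R^{(3)}+2\dot\theta+\tfrac43\theta^2+\sigma^2,\qquad R^{(3)}\ge0 .$$

It gives $\dot\theta\le\frac12R_1-\frac23\theta^2$. As in (9), $\theta$ is bounded above and $\theta\ge-3/(2s)-C'$. In particular, $V\ge c\,s^{3/2}$.

Set $D=V\phi$ and $P=V\dot\phi$. Equations (4) and (5) give, for a suitable constant $C'$,

$$\dot D\le C'D+P,\qquad \dot P\le C'D-\tfrac{\kappa^2}6VQ .$$

Dropping the last term and applying Gronwall's inequality shows that $D$ is bounded. Hence $P+\frac{\kappa^2}6\int^tVQ\,dt'$ is bounded above. If the integral diverged, $\dot\phi$ would eventually be negative, contradicting $\phi\to\infty$.

**Result 6.** *Under these assumptions, reaching $R_0$ at a finite time requires*

$$\int^{t_*}(t_*-t)^{3/2}\left(\mathcal C^2+r^2\right)dt<\infty .$$

*In particular, $R_0$ cannot be reached at a Kasner-like singularity, where $\mathcal C^2+r^2\gtrsim(t_*-t)^{-4}$.*

## 4. Discussion

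We have shown that the approach to the minimal curvature obeys an optimal bound in arbitrary spacetimes. Along admissible geodesics, classical gravity reaches $R_0$ in finite time only at a crushing singularity, and it does so for an open set of flat FRW data. The Gauss–Bonnet part of the anomaly excludes this ending in the FRW universes of Result 5.

One may also ask which Lagrangians have no minimal curvature. Assume only that $F''\ne0$ near $R_0$, so that $F'$ has a finite or infinite limit there.

If the limit is infinite, we may take it to be $+\infty$ in vacuum, by changing the sign of $F$. Equations (5) and (6) then show that $R_0$ cannot be reached in finite time along a geodesic with bounded $R_{uu}$.

If the limit $\phi_0$ is finite, both $R$ and $F$ extend continuously, as functions of $\phi$, through $\phi_0$. The flat vacuum equations are

$$\dot H=\frac R6-2H^2,\qquad \ddot\phi=-3H\dot\phi+\frac{R\phi-2F}{3},$$

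with the constraint

$$J\equiv6\phi H^2+6H\dot\phi-(R\phi-F)=0 .$$

The constraint is preserved, because $\dot J=-4HJ$. At a final time choose $\phi=\phi_0$ and $|\dot\phi|$ large, with the sign for which $\phi$ arrives from the side $R>R_0$. Then $J=0$ has a real root $H$. Peano's theorem gives a solution that reaches $R_0$ in finite time with bounded curvature.

Hence *a vacuum solution can reach $R_0$ in finite proper time with bounded $R_{uu}$ if and only if $F'$ stays finite there.* The Lagrangian itself need not diverge: $F=R+\alpha\sqrt{R-R_0}$ has a minimal curvature.

These results bound the approach to $R_0$ and do not assert that it occurs. They also do not establish the linear stabilization proposed in [3]. Since $F'\to+\infty$, no constant $\beta$ can make $F''$ positive throughout a neighbourhood of $R_0$, so the sign responsible for the instability of [2] persists there. Whether the anomaly prevents every finite-time approach to $R_0$ without isotropy remains open. By the argument of Section 3, it would be enough to establish (17) along the geodesic in question.
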